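# A VALID BOOTSTRAP FOR SUBVECTOR AND RANK TESTS UNDER WEAK IDENTIFICATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** With weak instruments, the null distribution of the subvector Anderson–Rubin statistic cannot be estimated consistently, and its chi-squared critical value is conservative. The best available refinements use a single eigenvalue as a measure of identification strength, and their size has been verified only numerically. We show that a bootstrap which keeps the leading canonical variates fixed controls size in finite Gaussian samples. This holds at every level, for any number of instruments and nuisance regressors, and with unknown error covariance. The bootstrap distribution stays random in the limit, but it dominates the distribution of the statistic given an unobserved random matrix. The resulting test has no tuning parameter, uses all the eigenvalues and is uniformly more powerful than the usual test. It remains uniformly valid in large samples without normality, and it attains the local power of an infeasible test in designs where the existing refinements do not. The finite-sample result extends to every monotone test of the rank of a regression matrix. We also prove that the conditional critical value formula of Guggenberger, Kleibergen and Mavroeidis (2019), with one nuisance regressor and without rounding, over-rejects at every level.

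## 1. Introduction

Take the instrumental variables [IV] model

$$y=X_1\beta+X_2\gamma+\varepsilon,\tag{1.1}$$

with $k$ instruments and homoskedastic errors. The hypothesis is $\mathsf H_0:\beta=\beta_0$, and the coefficient $\gamma$ on the $m$ endogenous regressors $X_2$ is a nuisance parameter. The subvector Anderson–Rubin [AR] statistic $S$ is the statistic of Anderson and Rubin (1949) minimized over $\gamma$. It is the smallest of the roots $\lambda_1\ge\dots\ge\lambda_m\ge S$ of a determinantal equation. Guggenberger, Kleibergen, Mavroeidis and Chen (2012) [GKMC] proved that the $\chi^2_d$ critical value, with $d:=k-m$, controls asymptotic size however weak the instruments are. When $\gamma$ is weakly identified, however, their test is conservative and loses power.

Recovering this power is difficult because the null distribution of $S$ depends on $m$ concentration parameters that are not consistently estimable. For $m=1$, Wang and Doko Tchatoka (2018) show that residual bootstraps are inconsistent, and they turn to a Bonferroni-based size correction. Guggenberger, Kleibergen and Mavroeidis (2019) [GKM] take the critical value from an approximate conditional distribution of $S$ given $\lambda_1$. Their size result rests on numerical integration. It covers tabulated critical values, rounded upwards, for three nominal levels and $d\le20$. Hoekstra and Windmeijer (2026) [HW] obtain more power by evaluating the same function at $\lambda_m$, building on the result for $m=1$.

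This leaves open whether some explicit critical value below the chi-squared one can be proved valid for all $k$, $m$ and nominal levels, and whether it can use all of $\lambda_1,\dots,\lambda_m$. In this paper we answer both questions in the affirmative. With known error covariance, the *p*-value is

$$p^*=P^*\Big(R^*>S\Big\{1+\sum_{j=1}^m\frac{u_j^{*2}}{\lambda_j-S}\Big\}\Big),\tag{1.2}$$

where $R^*\sim\chi^2_d$ and $u_j^*\sim N(0,1)$ are independent of each other and of the data.

Our starting point is the idea of Cavaliere and Georgiev (2019). A bootstrap whose distribution is random in the limit should be judged by the distribution of its *p*-value, and this distribution can be found by comparing the bootstrap measure with a *conditional* distribution of the original statistic. In their leading case the two random measures coincide asymptotically. Here they do not, and the conditioning variable is not even observable. We show instead that the two measures are ordered for every sample, which is enough for conditional validity.

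Our first set of results concerns size. The bootstrap is valid in finite Gaussian samples with unknown covariance, for any rank hypothesis and any monotone statistic (Theorem 3.1). For the subvector test it is also uniformly valid in large samples without normality (Theorem 3.4). In contrast, the unrounded critical value function of GKM is not valid for $m=1$, nor is its use by HW for any $m$ (Theorem 4.1). A general proof of validity for those formulas therefore cannot exist.

Our second set of results concerns power. The conservativeness of (1.2) obeys a bound that does not grow with $m$ (Theorem 3.2). As a consequence, with many nuisance regressors the test has the local power of an infeasible test that uses the true $\gamma$, whereas the GKMC, GKM and HW tests in general have strictly less (Theorem 3.3). For $m=1$ the gain over GKM lies in the guarantee and not in power, as their unrounded *p*-value is slightly smaller than ours.

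Several ingredients come from earlier work. Conditioning on a statistic that is independent of the structural error is due to Moreira (2003). The equation for the smallest root given that statistic underlies the conditional likelihood ratio tests of Hillier (2009) and Londschien (2025), where the conditioning statistic is observed. Eigenvalue inequalities yield the fixed critical values of Schott (1984) and GKMC, and Kleibergen (2021) studies a related bound for the subvector likelihood ratio statistic. Cook and Yin (2001) hold estimated directions fixed in permutation tests of dimension. Finally, our test can be read as a maximized Monte Carlo test (Dufour, 2006) whose maximum is located in closed form.

### Structure of the paper

Section 2 presents the argument for one nuisance regressor. Section 3 contains the main results, Section 4 applies them, and Section 5 concludes. Appendix A collects auxiliary results on determinantal equations, and Appendix B contains the proofs.

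### Notation and definitions

$P^*$ and $E^*$ denote probability and expectation given the data. The $\chi^2_d$ density and survival function are $f_d$ and $\bar F_d$, and $\bar c$ solves $\bar F_d(\bar c)=\alpha$. We write $n_+(\cdot)$ for the number of positive eigenvalues of a symmetric matrix, and $\mathcal W_s(r)$ for the $s\times s$ Wishart distribution with $r$ degrees of freedom and identity scale. Inequalities between vectors hold coordinatewise. Finite-sample statements are conditional on the instruments.

## 2. An example with one nuisance regressor

### 2.1 Model, bootstrap and random bootstrap measures

Let $m=1$ and let the errors be Gaussian with known covariance. After normalization, the data reduce to a $k\times2$ matrix of independent Gaussian entries with unit variances, and $\lambda_1\ge S$ are its squared singular values. Under $\mathsf H_0$ its mean has rank at most one. An unknown rotation of the columns thus turns it into $[w,e]$, where $w\sim N(\mu,I_k)$ and $e\sim N(0,I_k)$ are independent.

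Put $\omega:=\|w\|^2$, $u:=w'e/\|w\|$ and $R:=\|e\|^2-u^2$. Given $w$, the variables $u\sim N(0,1)$ and $R\sim\chi^2_d$ are independent. The trace and the determinant of the Gram matrix give

$$\lambda_1+S=\omega+u^2+R,\qquad\lambda_1S=\omega R.\tag{2.1}$$

Hence $S<\omega\le\lambda_1$ a.s., and

$$P(S>t\,|\,w)=Q(t;\omega):=P\Big(R>t+\frac{tu^2}{\omega-t}\Big),\qquad0\le t<\omega.\tag{2.2}$$

The bootstrap fixes one column at the leading singular component of the data, which has squared length $\lambda_1$, and redraws the other from $N(0,I_k)$. Its *p*-value is $p^*=Q(S;\lambda_1)$. Under weak instruments $\kappa:=\|\mu\|^2$ stays bounded as the sample grows, so $\lambda_1$ does not settle down and the bootstrap measure remains random.

### 2.2 Bootstrap validity

The infeasible *p*-value $p^\circ:=Q(S;\omega)$ is exactly $U(0,1)$ given $w$. The function $Q(t;\omega)$ increases in $\omega$, and $\lambda_1\ge\omega$. Therefore $p^*\ge p^\circ$, and

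$$P(p^*\le\alpha\,|\,w)\le\alpha.$$

It does not matter that $\lambda_1$ and $S$ are dependent given $w$, because the inequality holds for every sample. Moreover $p^*<\bar F_d(S)$, so the bootstrap rejects whenever the chi-squared test does.

## 3. Main results

### 3.1 Definitions

Let $Y$ be an $n\times p$ data matrix and $Z$ an $n\times k$ matrix of rank $k$. Let $P_Z$ be the projection on the columns of $Z$, and set $\nu:=n-k$ and $\hat\Sigma:=Y'(I-P_Z)Y/\nu$. Denote by $\lambda_1\ge\dots\ge\lambda_p\ge0$ the roots of

$$\det(Y'P_ZY-\lambda\hat\Sigma)=0.\tag{3.1}$$

If the error covariance $\Sigma$ is known, it replaces $\hat\Sigma$, and we indicate this case by writing $\nu=\infty$. Fix $1\le m<\min\{k,p\}$. The null hypothesis is the following.

**Assumption $\mathcal G$.** *There is a non-random, non-singular matrix $A$ such that $YA=[W,E]$, where $W$ is $n\times m$ and, given $W$, the entries of $E$ are i.i.d. $N(0,1)$. If $\nu<\infty$, then $\nu\ge p$ and $W'(I-P_Z)W$ is a.s. non-singular. If $\nu=\infty$, then $A'\Sigma A=I$.*

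**Remark 3.1.** Suppose that $Y=Z\Pi+V$, the rows of $V$ are i.i.d. $N(0,\Sigma)$, $\nu\ge p$ and $\operatorname{rank}\Pi\le m$. Then Assumption $\mathcal G$ holds with $A=\Sigma^{-1/2}O$, where $O$ is orthogonal and its last $p-m$ columns lie in the kernel of $\Pi\Sigma^{-1/2}$. In general $A$ is unknown and $W$ is unobserved. □

Let $\omega_1\ge\dots\ge\omega_m$ be the roots of (3.1) computed from $W$ in place of $Y$, with identity covariance if $\nu=\infty$. The test statistic is

$$\tau:=\phi(\lambda_{m+1},\dots,\lambda_p),$$

where $\phi$ is any Borel function that is non-decreasing in each argument.

**Definition 1.** *Let the columns of the $p\times m$ matrix $\hat A$ be eigenvectors in (3.1) for $\lambda_1,\dots,\lambda_m$, normalized by $\hat A'\hat\Sigma\hat A=I$. The bootstrap sample is*

$$Y^*:=[Y\hat A,\;E^*],$$

*where $E^*$ is an $n\times(p-m)$ matrix of i.i.d. $N(0,1)$ entries, independent of the data. The statistic $\tau^*$ is computed from $(Y^*,Z)$, with identity covariance if $\nu=\infty$. The bootstrap p-value is $p^*:=P^*(\tau^*\ge\tau)$.*

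### 3.2 Conditional bootstrap validity

**Theorem 3.1.** *Under Assumption $\mathcal G$:*

*(a) $P(p^*\le\alpha\,|\,W)\le\alpha$ a.s. for every $\alpha\in(0,1)$.*

*(b) The same holds for $(1+\#\{b:\tau_b^*\ge\tau\})/(B+1)$, computed from any number $B$ of independent bootstrap draws.*

*(c) $p^*\le P^*(\bar\tau\ge\tau)$. Here $\bar\tau$ is $\phi$ evaluated at the ordered roots of $\det(H-\lambda\bar G/\nu)=0$, where $H\sim\mathcal W_{p-m}(k-m)$ and $\bar G\sim\mathcal W_{p-m}(\nu)$ are independent of each other and of the data, and $\bar G/\nu:=I$ if $\nu=\infty$.*

**Remark 3.2.** The distribution of $\bar\tau$ is the classical bound for tests of dimensionality (Schott, 1984). By part (c), the bootstrap test rejects whenever the test based on that bound does. □

The subvector problem corresponds to $p=m+1$ and $\tau=S:=\lambda_{m+1}$. For $x_1\ge\dots\ge x_m>0$ and $0\le t<x_m$, define

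$$Q_\nu(t;x):=P\Big(R>t\Big\{\frac G\nu+\sum_{j=1}^m\frac{1+x_j/\nu}{x_j-t}\,u_j^2\Big\}\Big),\tag{3.2}$$

and put $Q_\nu(t;x):=0$ for $t\ge x_m$. Here $R\sim\chi^2_d$, $G\sim\chi^2_{\nu-m}$ and $u_j\sim N(0,1)$ are independent. If $\nu=\infty$, we read $G/\nu=1$ and $x_j/\nu=0$.

**Corollary 3.1.** *Let Assumption $\mathcal G$ hold with $p=m+1$ and $\omega_m>0$ a.s. Then*

$$p^*=Q_\nu(S;\lambda_1,\dots,\lambda_m)\;\ge\;p^\circ:=Q_\nu(S;\omega),$$

*and $p^\circ$ is $U(0,1)$ given $W$. Moreover, $p^*$ is a.s. strictly smaller than the p-value of $S/d$ under the $F_{d,\nu}$ distribution, or than $\bar F_d(S)$ if $\nu=\infty$.*

**Remark 3.3.** No resampling is needed, as (3.2) is a tail probability of a Gaussian quadratic form. For $d=2$, the identity $\bar F_2(t)=e^{-t/2}$ gives

$$p^*=\Big(1+\frac S\nu\Big)^{-\nu/2}\prod_{j=1}^m\Big(1-\frac S{\lambda_j}\Big)^{1/2}.\tag{3.3}$$

The first factor is the usual *p*-value, equal to $e^{-S/2}$ if $\nu=\infty$. Each root contributes a further factor smaller than one. □

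### 3.3 Accuracy and local power

The next theorem bounds the cost of replacing the unobserved $\omega_j$ by $\lambda_j$.

**Theorem 3.2.** *Under the conditions of Corollary 3.1 with $\nu=\infty$,*

$$0\le p^*-p^\circ\le\sqrt{\frac d{4\pi}}\;\min\Big\{\frac1{\omega_m-S},\;\sum_{j=1}^m\frac{u_j^2\,\omega_j}{(\omega_j-S)^3}\Big\},\tag{3.4}$$

*where $u_1,\dots,u_m$ are the i.i.d. $N(0,1)$ variables of Lemma A.1. Furthermore, whenever $\omega_m>\bar c$,*

$$\alpha-\frac{\sqrt{d/(4\pi)}}{\omega_m-\bar c}\;\le\;P(p^*\le\alpha\,|\,W)\;\le\;\alpha.\tag{3.5}$$

**Remark 3.4.** For fixed $m$ and $d$, (3.4) places $p^*$ within $O_p(\omega_m^{-2})$ of an exactly uniform variable. The bound (3.5) does not involve $m$. □

For local power we allow $E$ to have a non-zero mean. The benchmark is the infeasible statistic $R$, defined as the squared length of the residual from regressing $P_ZE$ on $P_ZW$. Given $W$, it has a non-central $\chi^2_d$ distribution, which is central under the null. In model (1.1), computing $R$ would require the true $\gamma$.

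**Theorem 3.3.** *Let $\nu=\infty$ and $p=m+1$, with $d$ fixed and $m$ possibly diverging. Let Assumption $\mathcal G$ hold, except that $E\,|\,W\sim N(\mu,I)$ with $\|P_Z\mu\|$ bounded. Conditionally on any sequence of matrices $W$ with $\omega_m\to\infty$,*

$$p^*=\bar F_d(R)+o_p(1).$$

*In contrast, the p-values of the GKMC, GKM and HW tests, the last two as defined in Section 4.2, all equal*

$$\bar F_d\Big(\frac R{1+L}\Big)+o_p(1),\qquad L:=\sum_{j=1}^m\frac1{\omega_j}.$$

**Remark 3.5.** The earlier tests behave as if the correct critical value were multiplied by $1+L$. They lose local power unless $L\to0$, and they lose all of it if $L\to\infty$.

For an example with $L$ bounded away from zero, take the model of Remark 3.1 and let the $m$ singular values of the mean of $P_ZW$ all equal $(\theta m)^{1/2}$, with $\theta>4$ and $m\to\infty$. A $k\times m$ standard Gaussian matrix has norm $(2+o_p(1))m^{1/2}$, so $\omega_m\to\infty$ in probability. At the same time, $L\ge m^2/\sum_j\omega_j\to1/(\theta+1)$ in probability. □

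### 3.4 Uniform validity without normality

Let $k$ and $m$ be fixed and $p=m+1$. Fix $\delta>0$ and $K<\infty$.

**Assumption $\mathcal A$.** *The rows $(y_t',z_t')$ of $(Y,Z)$ are i.i.d., with $y_t=\Pi'z_t+v_t$, $\operatorname{rank}\Pi\le m$ and $Ez_tv_t'=0$. The matrices $\Sigma:=Ev_tv_t'$ and $\Gamma:=Ez_tz_t'$ are non-singular. The vectors $\tilde v_t:=\Sigma^{-1/2}v_t$ and $\tilde z_t:=\Gamma^{-1/2}z_t$ satisfy $E(\tilde v_t\tilde v_t'\otimes\tilde z_t\tilde z_t')=I$ and*

$$E\{\|\tilde z_t\|^{2+\delta}+\|\tilde v_t\|^{2+\delta}+(\|\tilde z_t\|\,\|\tilde v_t\|)^{2+\delta}\}\le K.$$

**Theorem 3.4.** *Let $\mathcal F$ be the class of distributions satisfying Assumption $\mathcal A$, supposed non-empty. Let $p_n^*:=Q_{n-k}(S;\lambda_1,\dots,\lambda_m)$, with $p_n^*:=1$ if this is undefined. Then, for every $\alpha\in(0,1)$,*

$$\lim_{n\to\infty}\;\sup_{F\in\mathcal F}P_F(p_n^*\le\alpha)=\alpha.$$

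The same test is thus valid in finite samples under normality and has correct asymptotic size without it.

## 4. Applications

### 4.1 The subvector Anderson–Rubin test

In model (1.1), set $Y:=(y-X_1\beta_0,\;X_2)$. The smallest root of (3.1) is then the subvector AR statistic.

**Corollary 4.1.** *Let $k>m$ and $n>k+m$. Suppose that $\varepsilon\sim N(0,\sigma^2I)$ and that, for some vector $\rho$, $\varepsilon$ is independent of $W:=X_2-\varepsilon\rho'$. Let $W'P_ZW$ and $W'(I-P_Z)W$ be a.s. non-singular. Then the set of values $\beta_0$ for which $Q_{n-k}(S;\lambda_1,\dots,\lambda_m)>\alpha$ covers $\beta$ with probability at least $1-\alpha$. It is contained in the confidence set based on the $F_{d,n-k}$ critical value.*

**Remark 4.1.** The first stage need not be linear or Gaussian, and no condition is placed on $X_1$. Exogenous regressors are handled by expressing all variables in an orthonormal basis of their orthogonal complement, which only reduces $n$. □

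### 4.2 The conditional critical values of GKM and HW

Let $P_x$ be the distribution with density proportional to

$$f_d(s)(x-s)^{1/2},\qquad0<s<x,\tag{4.1}$$

and let $c(x)$ be its $(1-\alpha)$ quantile. The approximation (4.1) goes back to asymptotic results on latent roots reviewed by Muirhead (1978). Without rounding, the GKM test rejects when $S>c(\lambda_1)$, and the HW test rejects when $S>c(\lambda_m)$.

**Theorem 4.1.** *Consider the model of Remark 3.1 with $p=m+1$ and known $\Sigma$. Fix any $d\ge1$ and $\alpha\in(0,1)$.*

*(a) If $m=1$, there is an $a>0$ such that $P(S>c(\lambda_1))\ge\alpha+a\kappa^{-2}$ for all sufficiently large values of the concentration parameter $\kappa$.*

*(b) For every $m\ge1$, the test that rejects when $S>c(\lambda_m)$ has size greater than $\alpha$.*

**Remark 4.2.** Theorem 4.1 does not contradict the calculations of GKM, which concern critical values rounded upwards, and the excess it guarantees is small. It shows that some correction of (4.1) is necessary.

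For $m=1$ the bootstrap supplies one. Integrating (B.2) over $x$ shows that the bootstrap density is proportional to (4.1), at $x=\lambda_1$, times $1+h/(\lambda_1-s)$, where $h>0$ depends only on $\lambda_1$ and $d$. This factor increases in $s$, so for $m=1$ our *p*-value exceeds that of GKM.

For $m>1$, the use of all the roots can outweigh this correction. With $d=2$, $S=5$ and $(\lambda_1,\lambda_2,\lambda_3)=(20,18,15)$, the GKMC, GKM and HW *p*-values are approximately $0.082$, $0.070$ and $0.064$, whereas (3.3) gives $0.049$. □

### 4.3 Tests of overidentification and of rank

With $Y$ consisting of the dependent variable and all $m$ endogenous regressors, $S$ is the Anderson–Rubin statistic for the overidentifying restrictions. Corollary 3.1 gives a test of these restrictions that is valid for any instrument strength and more powerful than the usual one.

For general $p$, Theorem 3.1 covers the likelihood ratio statistic of Anderson (1951), $\sum_{j>m}\log(1+\lambda_j/\nu)$. It also covers the statistic $\sum_{j>m}\lambda_j$ of Cragg and Donald (1993) and the largest remaining root $\lambda_{m+1}$.

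In the model of Remark 3.1, one may test $m=0,1,\dots$ in turn, using the standard exact test for $m=0$, and stop at the first non-rejection. Overestimating the rank then requires a rejection at the true rank, so it has probability at most $\alpha$ in finite samples.

## 5. Conclusions

Weak identification of a nuisance parameter rules out a consistent bootstrap for the subvector AR statistic, but it does not rule out a valid one. Fixing the leading canonical variates produces a random bootstrap measure that dominates a conditional distribution of the statistic. This gives critical values that use all the information in the larger roots and whose validity is proved for every level and dimension.

Two questions are not addressed here. Our argument requires a Kronecker covariance structure, so it does not cover general heteroskedasticity. It also does not apply to the subvector likelihood ratio statistic in overidentified models, which is a difference of two roots and is not monotone in the sense used above.

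# Appendices

## A. Conditional distributions of the roots

We use the Courant–Fischer theorem and three further facts on symmetric matrices (Horn and Johnson, 2013).

- Congruence preserves $n_+$.
- For a partitioned matrix with a non-singular diagonal block, $n_+$ is the sum of its values at that block and at the Schur complement.
- Adding a positive semi-definite matrix cannot lower $n_+$, and adding a rank-one matrix changes it by at most one.

Let $s:=p-m$. Let $U:=(u_1,\dots,u_m,H,G)$ have independent components $u_j\sim N(0,I_s)$, $H\sim\mathcal W_s(k-m)$ and $G\sim\mathcal W_s(\nu-m)$. For $x\in[0,\infty)^m$ and $t>0$ different from every $x_j$, define

$$M(t;x):=H-\frac t\nu G-t\sum_{j=1}^m\frac{1+x_j/\nu}{x_j-t}\,u_ju_j',$$

$$N(t;x):=\#\{j:x_j>t\}+n_+(M(t;x)).$$

If $\nu=\infty$, read $G/\nu=I$ and $x_j/\nu=0$. Finally, set $\xi_i(x;U):=\sup\{t:N(t;x)\ge i\}$, with $\sup\emptyset:=0$.

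**Lemma A.1.** *Under Assumption $\mathcal G$, there is a $U$ with the above distribution given $W$ such that $\lambda_i=\xi_i(\omega;U)$ a.s. for $i=1,\dots,p$. Moreover, $\lambda_j\ge\omega_j\ge\lambda_{j+s}$ for $j=1,\dots,m$.*

**Proof.** The $\omega_j$ are the roots of the pencil in (3.1) restricted to an $m$-dimensional subspace. The inequalities therefore follow from the Courant–Fischer theorem.

For the first claim we argue given $W$. It suffices to show that $n_+(Y'P_ZY-t\hat\Sigma)=N(t;\omega)$, since the left side counts the roots exceeding $t$.

*Case $\nu=\infty$.* By the singular value decomposition, after a rotation of the columns of $W$ the $j$th column of $P_ZW$ is $\omega_j^{1/2}z_j$, where $z_1,\dots,z_m$ are orthonormal vectors in the span of $Z$. Put $u_j:=E'z_j$ and $H:=E'P_ZE-\sum_ju_ju_j'$. These have the required distribution.

As $A'\Sigma A=I$, the matrix $Y'P_ZY-t\Sigma$ is congruent to a partitioned matrix with:

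- upper block $\operatorname{diag}(\omega_j-t)$;
- off-diagonal rows $\omega_j^{1/2}u_j'$;
- lower block $H+\sum_ju_ju_j'-tI$.

Since $1-\omega_j/(\omega_j-t)=-t/(\omega_j-t)$, the Schur complement of the upper block is $M(t;\omega)$.

*Case $\nu<\infty$.* The roots depend on $Y$ only through its column span. By the principal angle decomposition, the span of $W$ has an orthonormal basis

$$w_j=c_j^{1/2}z_j+(1-c_j)^{1/2}n_j,\qquad j=1,\dots,m.$$

Here the $z_j$ are orthonormal vectors in the span of $Z$, the $n_j$ are orthonormal vectors orthogonal to it, and $\omega_j=\nu c_j/(1-c_j)$.

Put $w_j^\perp:=-(1-c_j)^{1/2}z_j+c_j^{1/2}n_j$ and $u_j:=E'w_j^\perp$. Let $H$ be the Gram matrix of the component of $E$ in the remaining $k-m$ directions of the span of $Z$. Let $G$ be the Gram matrix of its component in the remaining $\nu-m$ directions of the orthogonal complement. These components are mutually orthogonal, so $U$ has the required distribution. Since $\nu-m\ge s$, the matrix $G$ is a.s. positive definite, and hence so is $\hat\Sigma$.

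Replace $W$ by $(w_1,\dots,w_m)$, and subtract from $E$ its projection on these vectors. This leaves the span of $Y$ unchanged. We need the inertia of the quadratic form $T:=P_Z-(t/\nu)(I-P_Z)$ on that span.

Each plane spanned by $z_j$ and $n_j$ is invariant under $T$, and on it $T$ has determinant $-t/\nu$. Also

$$w_j'Tw_j=(1-c_j)(\omega_j-t)/\nu,$$

which has the sign of $\omega_j-t$. In the Schur complement of the block corresponding to $w_1,\dots,w_m$, the coefficient of $u_ju_j'$ is therefore

$$\frac{-t/\nu}{w_j'Tw_j}=-t\,\frac{1+\omega_j/\nu}{\omega_j-t}.$$

The remaining directions contribute $H-tG/\nu$. The Schur complement is thus $M(t;\omega)$. ∎

**Lemma A.2.** *If $x\le x'$, then $\xi_i(x;U)\le\xi_i(x';U)$ for every $i$. Moreover, $\xi_{m+i}(x;U)$ is at most the $i$th largest root of $\det(H-\lambda\bar G/\nu)=0$, where $\bar G:=G+\sum_ju_ju_j'$, and $\bar G/\nu:=I$ if $\nu=\infty$.*

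**Proof.** Fix $t$ different from all coordinates of $x$ and $x'$, and raise one coordinate at a time from $x_j$ to $x_j'$. Write

$$a(z):=\frac{1+z/\nu}{z-t}=\frac1\nu+\frac{1+t/\nu}{z-t}.$$

This function decreases on each side of $t$. There are two cases.

- If $x_j$ and $x_j'$ lie on the same side of $t$, then $M$ increases by a positive semi-definite matrix. Hence $N$ does not decrease.
- If $x_j<t<x_j'$, then $M$ changes by a matrix of rank at most one, so $n_+(M)$ falls by at most one. The first term of $N$ rises by one, and again $N$ does not decrease.

Thus $N(t;x)\le N(t;x')$ outside a finite set of $t$. Both functions count the roots of a pencil that exceed $t$, by the proof of Lemma A.1. The first claim follows.

For the second claim, take $x'\ge x$ with all coordinates above $t$. Then $a(x_j')\ge1/\nu$, so $H-t\bar G/\nu-M(t;x')$ is positive semi-definite. Therefore $N(t;x)\le m+n_+(H-t\bar G/\nu)$. ∎

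**Lemma A.3.** *For $v,v'>0$, $|\bar F_d(v)-\bar F_d(v')|\le b_d\,|\log(v/v')|$, where $b_d:=\sqrt{d/(4\pi)}$.*

**Proof.** With $z:=d/2$, we have $\sup_vvf_d(v)=z^ze^{-z}/\Gamma(z)$. By Stirling's lower bound, $\Gamma(z)\ge\sqrt{2\pi}\,z^{z-1/2}e^{-z}$, so this supremum is at most $b_d$. ∎

## B. Proofs

### B.1 Proofs of the results in Section 3

**Proof of Theorem 3.1.** Write $\Lambda:=(\lambda_1,\dots,\lambda_m)$ and

$$\psi(x;U):=\phi(\xi_{m+1}(x;U),\dots,\xi_p(x;U)).$$

By Lemma A.1, $\tau=\psi(\omega;U)$.

Given the data, $Y^*$ satisfies Assumption $\mathcal G$ with $Y\hat A$ in the role of $W$, and the roots computed from $Y\hat A$ are $\Lambda$. By Lemma A.1 again, we may take $\tau^*=\psi(\Lambda;U^*)$, where $U^*$ is a copy of $U$ independent of the data. Since $\Lambda\ge\omega$, Lemma A.2 gives

$$\tau^*\ge\psi(\omega;U^*).\tag{B.1}$$

(a) By (B.1), $p^*\ge J(\tau)$, where $J(t):=P(\tau\ge t\,|\,W)$. Any random variable $\tau$ satisfies $P(J(\tau)\le\alpha\,|\,W)\le\alpha$.

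(b) By (B.1), the Monte Carlo *p*-value is at least the one computed from $\psi(\omega;U_b^*)$, $b=1,\dots,B$. Given $W$, these variables and $\tau$ are i.i.d., so the latter *p*-value is valid by exchangeability.

(c) Apply the second claim of Lemma A.2 to $\psi(\Lambda;U^*)$, noting that $\bar G\sim\mathcal W_s(\nu)$ is independent of $H$. ∎

**Proof of Corollary 3.1.** Here $M(t;x)$ is a scalar, and we write $R$ for $H$. On $(0,x_m)$ it decreases continuously and strictly from $R>0$ to $-\infty$, a.s. For $t>x_m$ we have $N(t;x)\le m$.

Hence $\xi_{m+1}(x;U)$ is the unique zero of $M(\cdot\,;x)$ in $(0,x_m)$. Its survival function is $Q_\nu(\cdot\,;x)$, which is continuous. This gives the formula for $p^*$ and the uniformity of $p^\circ$. The inequality $p^*\ge p^\circ$ follows from (B.1).

For $\nu<\infty$, the expression in braces in (3.2) equals

$$\frac{G+\sum_ju_j^2}\nu+\Big(1+\frac t\nu\Big)\sum_j\frac{u_j^2}{x_j-t}.$$

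The first term is distributed as $\chi^2_\nu/\nu$, and the second is a.s. positive. This proves the strict inequality. For $\nu=\infty$ the first term is replaced by one. ∎

**Proof of Theorem 3.2.** We have $Q_\infty(t;x)=E\bar F_d\big(t\{1+\sum_ju_j^2/(x_j-t)\}\big)$. Lemma A.3 and the inequality $\log(v/v')\le v-v'$, valid for $v\ge v'\ge1$, give

$$0\le Q_\infty(t;x')-Q_\infty(t;x)\le b_d\sum_{j=1}^m\Big(\frac1{x_j-t}-\frac1{x_j'-t}\Big)$$

for $x\le x'$ and $t<x_m$. Infinite coordinates of $x'$ are allowed. Thus $0\le p^*-p^\circ\le b_d\Delta$, where

$$\Delta:=\sum_j\Big(\frac1{\omega_j-S}-\frac1{\lambda_j-S}\Big).$$

Taking determinants in the first case of the proof of Lemma A.1 yields

$$g(t):=t-R+t\sum_j\frac{u_j^2}{\omega_j-t}=(t-S)\prod_j\frac{\lambda_j-t}{\omega_j-t}.$$

The logarithmic derivative of the product at $t=S$ equals $\Delta$. It also equals $g''(S)/\{2g'(S)\}$. Therefore

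$$\Delta=\frac{\sum_ju_j^2\,\omega_j(\omega_j-S)^{-3}}{1+\sum_ju_j^2\,\omega_j(\omega_j-S)^{-2}},$$

which implies both bounds in (3.4).

For (3.5), put $\omega^+:=(\infty,\omega_1,\dots,\omega_{m-1})$. Then $\Lambda\le\omega^+$ by Lemma A.1. Let $c^+\le\bar c$ solve $Q_\infty(c^+;\omega^+)=\alpha$. If $S>c^+$, then $p^*\le Q_\infty(S;\omega^+)\le\alpha$. Since $c^+$ is a function of $W$,

$$P(p^*\le\alpha\,|\,W)\ge Q_\infty(c^+;\omega)\ge\alpha-\frac{b_d}{\omega_m-c^+}.$$

The last step uses the first display of this proof, whose sum telescopes. The upper bound in (3.5) is Theorem 3.1(a). ∎

**Proof of Theorem 3.3.** The algebra in Lemma A.1 does not use the mean of $E$. Hence

$$R=S\Big\{1+\sum_j\frac{u_j^2}{\omega_j-S}\Big\},$$

where now the $u_j$ are independent $N(\mu_j,1)$, with $\sum_j\mu_j^2\le C$ for a constant $C$. In particular $S\le R=O_p(1)$, so $\omega_j/(\omega_j-S)\to1$ in probability, uniformly in $j$.

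The sum $\sum_ju_j^2/\omega_j$ has mean $L+O(\omega_m^{-1})$ and variance at most $2L/\omega_m+4C/\omega_m^2$. By Chebyshev's inequality,

$$R=S(1+L)(1+o_p(1)).$$

By interlacing, $\lambda_m\ge\omega_m$ and $L-\omega_m^{-1}\le\sum_{j\le m}\lambda_j^{-1}\le L$. The same calculation, made given the data, shows that

$$D^*:=1+\sum_j\frac{u_j^{*2}}{\lambda_j-S}=(1+L)(1+o_p(1)).$$

Thus $SD^*/R\to1$ in probability. Since $p^*=E^*\bar F_d(SD^*)$, Lemma A.3 and bounded convergence give $p^*-\bar F_d(R)\to0$ in probability.

The GKMC *p*-value is $\bar F_d(S)$, which equals $\bar F_d(R/(1+L))+o_p(1)$ by Lemma A.3. As $x\to\infty$, $P_x$ converges to $\chi^2_d$ in total variation. Since $\lambda_1\ge\lambda_m\to\infty$, the GKM and HW *p*-values differ from $\bar F_d(S)$ by $o_p(1)$. ∎

**Proof of Theorem 3.4.** Take any sequence $F_n\in\mathcal F$. With $\hat\Pi$ the least squares estimator, put

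$$M_n:=n^{1/2}\Gamma^{1/2}\Pi\Sigma^{-1/2},\qquad N_n:=n^{1/2}\Gamma^{1/2}(\hat\Pi-\Pi)\Sigma^{-1/2}.$$

By the law of large numbers for triangular arrays, $n^{-1}\Gamma^{-1/2}Z'Z\Gamma^{-1/2}$ and $\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}$ tend in probability to identity matrices. By Lyapunov's theorem, $N_n$ converges weakly to a matrix $N$ of i.i.d. $N(0,1)$ entries. The Courant–Fischer theorem gives

$$\lambda_j=(1+o_p(1))\,\sigma_j^2(M_n+N_n),$$

where $\sigma_j$ denotes the $j$th singular value.

Use a Skorokhod representation in which $N_n\to N$ a.s., and let $\tilde\lambda_{n,j}:=\sigma_j^2(M_n+N)$. Singular values are 1-Lipschitz in the operator norm. Hence the vector of roots and $\tilde\lambda_n$ have the same subsequential weak limits in the compact space $[0,\infty]^{m+1}$. Pass to a subsequence with a limit $(\Lambda_\infty,S_\infty)$.

The vector $\tilde\lambda_n$ consists of the roots in a Gaussian model with known covariance that satisfies Assumption $\mathcal G$. Two properties of the limit follow.

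- $S_\infty<\infty$ a.s., because $\tilde\lambda_{n,m+1}\le R\sim\chi^2_d$.
- $\Lambda_{\infty,m}>0$ a.s. Indeed $\tilde\lambda_{n,m}\ge\omega_m$, and $(m\omega_m)^{1/2}$ is at least the smallest distance from a column of $P_ZW$ to the span of the other columns. Given the other columns, each such distance is at least the absolute value of a normal variable with unit variance. Thus $P(m\omega_m<\epsilon^2)\le m\epsilon$, uniformly in $n$.

The map $(\nu,t,x)\mapsto Q_\nu(t;x)$ is continuous at every point with $\nu=\infty$, $t<\infty$, $t\le x_m$ and $x_m>0$, infinite $x_j$ being allowed. For $t<x_m$ this follows by bounded convergence. At $t=x_m$, the expression in braces in (3.2) diverges and $Q_\nu\to0$.

By the continuous mapping theorem, $p_n^*$ and the *p*-values $\tilde p_n$ of the Gaussian model both converge weakly to $p_\infty:=Q_\infty(S_\infty;\Lambda_\infty)$. For every $\alpha'>\alpha$, the portmanteau theorem and Theorem 3.1 give

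$$\limsup_nP(p_n^*\le\alpha)\le P(p_\infty<\alpha')\le\liminf_nP(\tilde p_n<\alpha')\le\alpha'.$$

As the sequence $F_n$ was arbitrary, the limit superior of the size is at most $\alpha$.

Finally, fix a distribution in $\mathcal F$ with $\operatorname{rank}\Pi=m$. In the Gaussian model $\omega_m\to\infty$ in probability, so $\tilde p_n$ is asymptotically $U(0,1)$ by (3.5). The same is then true of $p_n^*$. ∎

### B.2 Proofs of the results in Section 4

**Proof of Corollary 4.1.** At the true $\beta$, the matrix $[W,\varepsilon/\sigma]$ is a non-singular linear transformation of $Y$. Assumption $\mathcal G$ therefore holds, and the claims follow from Theorem 3.1 and Corollary 3.1. ∎

**Proof of Theorem 4.1.** (a) We use the notation of Section 2. By (2.1), with $(x,s)=(\lambda_1,S)$,

$$R=\frac{xs}\omega,\qquad u^2=\frac{(x-\omega)(\omega-s)}\omega.$$

The Jacobian of $(u^2,R)$ with respect to $(x,s)$ is $(x-s)/\omega$. Given $\omega$, the density of $(\lambda_1,S)$ is thus proportional to

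$$f_d(x)\,f_d(s)\,\frac{x-s}{\{(x-\omega)(\omega-s)\}^{1/2}},\qquad0<s<\omega<x.\tag{B.2}$$

Write $D:=x-\omega$ and $c:=c(x)$. The density of $P_x$ relative to $\chi^2_d$ is non-increasing, so $P_x$ is stochastically smaller than $\chi^2_d$. Choose $\omega_0>\max\{2,\bar c\}$ so large that, for $x>\omega\ge\omega_0$, we have $\bar c/2\le c\le\bar c$ and the density of $P_x$ is at most $2f_d$. We enlarge $\omega_0$ below when needed.

By (B.2), the distribution of $S$ given $(\omega,\lambda_1=x)$ has density relative to $P_x$ proportional to

$$\ell(s):=\Big\{\frac{1+D/(\omega-s)}{1+D/(\omega-c)}\Big\}^{1/2}\mathbb I_{\{s<\omega\}}.$$

Let $E_x$ denote expectation under $P_x$. Since $P_x(s>c)=\alpha$,

$$P(S>c\,|\,\omega,\lambda_1=x)-\alpha=\frac{E_x[(\mathbb I_{\{s>c\}}-\alpha)(\ell(s)-1)]}{E_x\ell}.\tag{B.3}$$

*The denominator.* On $(0,\omega)$ we have $1-\bar c/\omega\le\ell^2(s)\le\omega/(\omega-s)$. Hence $1/2\le E_x\ell\le C$ for $\omega\ge\omega_0$, where $C$ does not depend on $x$ or $\omega$. For the upper bound, split the integral at $\omega/2$ and use the exponential decay of $f_d$.

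*The numerator.* On $(0,\omega)$ the function $\ell$ is increasing with $\ell(c)=1$, so the integrand is non-negative there. On $(0,\bar c/4)$ the integrand is at least $\alpha\{1-\ell(\bar c/4)\}$. On $(\omega,x)$ it is at least $-1$. Therefore (B.3) is bounded below by

$$C^{-1}\alpha\,\{1-\bar F_d(\bar c/4)\}\,\{1-\ell(\bar c/4)\}-2\bar F_d(\omega).$$

The first term is always non-negative. If $1\le D\le2$, then

$$2\{1-\ell(\bar c/4)\}\ge1-\ell^2(\bar c/4)=\frac{D(c-\bar c/4)}{(\omega-\bar c/4)(\omega-c+D)}\ge\frac{\bar c}{8\omega^2}.$$

Now $\lambda_1-\omega=u^2\omega/(\omega-S)$ and $S\le R$. As $\omega\to\infty$, the conditional probability that $1\le\lambda_1-\omega\le2$ thus tends to $P(1\le u^2\le2)>0$. Since $\bar F_d(\omega)$ decays exponentially, there is an $a_0>0$ such that

$$P(S>c(\lambda_1)\,|\,\omega)\ge\alpha+a_0\omega^{-2},\qquad\omega\ge\omega_0.$$

It remains to average over $\omega$, which is non-central $\chi^2_k$ with parameter $\kappa$. This gives

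$$P(S>c(\lambda_1))-\alpha\ge a_0(2\kappa)^{-2}P(\omega_0\le\omega\le2\kappa)-P(\omega<\omega_0).$$

As $\kappa\to\infty$, the first probability on the right tends to one and the second vanishes exponentially. Part (a) follows.

(b) Fix a $\kappa$ for which the test in (a), with the given $d$, over-rejects. Let the normalized $k\times(m+1)$ data matrix $[X_a,X_b]$ have a diagonal mean. Its first $m-1$ diagonal entries equal $\theta$, and the last two are $\kappa^{1/2}$ and $0$. The block $X_a$ consists of the first $m-1$ columns.

Let $\theta\to\infty$, keeping the noise fixed. For fixed $t$, the matrix $X_a'X_a-tI$ is eventually positive definite. Its Schur complement in $[X_a,X_b]'[X_a,X_b]-tI$ converges to $X_c'X_c-tI$, where $X_c$ consists of the last $d+1$ rows of $X_b$.

Counting positive eigenvalues shows that $(\lambda_m,S)$ converges a.s. to the eigenvalues of $X_c'X_c$. These are the roots in the model of part (a). They have a joint density, and $c(\cdot)$ is continuous, so the rejection probabilities converge. The rejection probability therefore exceeds $\alpha$ for large $\theta$. ∎
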